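\documentclass[a4paper,11pt,leqno]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\longrightarrow}
\newcommand{\ph}{\varphi}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\codim}{\operatorname{codim}}

\title{A short proof of Casagrande's theorem on Fano manifolds with a divisor contracted to a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\noindent A single extremal contraction can restrict the Picard number $\rho_X$ of a complex Fano manifold $X$ of dimension $n\geq 4$. Tsukioka's argument in \cite[Prop.~5]{Ts06} gives $\rho_X\leq 3$ when the contraction collapses a divisor to a point. The case where the image of the divisor is a curve was treated by Sato \cite{Sato} for toric varieties, and by Casagrande in general. The purpose of this note is to give a short proof of her result.

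\begin{thm}[\cite{Ca09}, Th.~1.1]\label{main}
Let $X$ be a complex Fano manifold of dimension $n\geq 4$, and let $E\subset X$ be a divisor which is mapped onto a curve by a birational elementary contraction. Then $\rho_X\leq 5$. In case of equality:
\begin{enumerate}[$(i)$]
\item $E\cong W\times\pr^1$ for a Fano manifold $W$;
\item $E$ is the exceptional divisor of a blow-up $X\to Y$ whose center is isomorphic to $W$, where $Y$ is a projective manifold with $\rho_Y=4$;
\item there are a Fano manifold $Z$ with $\rho_Z=3$ and a birational elementary contraction $\ph_Z$ of $Z$, mapping a divisor $E_Z$ onto a curve, such that $X$ is obtained from $Z$ by blowing up two fibers of $\ph_Z$, and $E$ is the proper transform of $E_Z$.
\end{enumerate}
\end{thm}
\noindent The statement is the union of Prop.~\ref{bound} and Prop.~\ref{structure} below.

The proof in \cite{Ca09} is a long analysis of cases, according to the types of the extremal rays that are positive on $E$ and of several further rays produced along the way. Besides Mori programs, it uses quotients by families of rational curves and the classification of small contractions of $4$-folds. A second route is now available through the Lefschetz defect. The bound follows from the main theorem of \cite{Ca12}, and the varieties with $\rho_X=5$ are classified by Casagrande, Romano, and Secci \cite[Th.~1.8]{CRS}, who extend work of Tsukioka \cite{Ts10}. This gives more precise information, but it rests on the structure theorems for defect at least $3$, whose proofs are longer still.

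\medskip

Our proof needs neither the analysis of cases nor the structure theorems. Its tool is a construction of Casagrande \cite[Prop.~2.5]{Ca12}. If the curves in a prime divisor span a plane in $\N(X)$, then the divisor is met by at least $\rho_X-3$ pairwise disjoint divisors which are $\pr^1$-bundles. Assuming $\rho_X\geq 5$, we apply this to $E$, and then to one of the resulting $\pr^1$-bundles, $D$. The point is that \emph{the second application gives back $E$}: by the negativity lemma on $D$, it can produce only one divisor different from $E$. This shows at once that $\rho_X-3=2$ and that $E$ is a $\pr^1$-bundle. The variety $Z$ and its contraction are then defined by two explicit nef divisors. All this is done in section~\ref{curve}.

Reapplying the construction to its own $\pr^1$-bundles is an idea from \cite[\S 3]{Ca12}, and in \cite{Ca23} a single application is used to reprove Tsukioka's bound. We have not seen the argument just described in the literature.

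In section~\ref{bundles} we prove the construction itself, in a simplified way. The known proof chooses a Mori program whose steps are all $K$-negative, and follows discrepancies from each step to the next. We replace this by one use of the negativity lemma, which works for any program. Thus no result of \cite{Ca09,Ca12,CRS} enters our proof. Apart from textbook material, it depends on the Ando--Wi\'sniewski theorem and on \cite{BCHM}, as both earlier proofs do.

\section{Preliminaries}\label{prel}
We work over $\mathbb{C}$. Curves are irreducible, reduced, and projective, and fibers are taken with their reduced structure. A $\pr^1$-bundle is the projectivization of a vector bundle of rank $2$.

\medskip

\noindent{\bf Curves and contractions.}
For a projective variety $X$, let $\N(X)$ be the space of numerical classes of real $1$-cycles. If $S\subseteq X$ is closed, $\N(S,X)$ denotes the span of the classes of the curves in $S$. A morphism of projective varieties $\psi\colon X\to T$ maps $\N(S,X)$ onto $\N(\psi(S),T)$.

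A \emph{contraction} is a surjective projective morphism between normal varieties whose fibers are connected. It is \emph{elementary} if the Picard number drops by one. On a Fano manifold $X$, every nef divisor $H$ is the pull-back of an ample divisor under a contraction $\psi$. The contracted curves are those with $H\cdot C=0$, and their classes span $\ker\psi_*\subseteq\N(X)$ \cite[Th.~3.3 and 3.7]{KM}.

\begin{lemma}[Negativity lemma; \cite{KM}, Lemma 3.39]\label{neg}
Let $h$ be a proper birational morphism of normal varieties, and $B$ a $\Q$-Cartier $\Q$-divisor on its source. Suppose that $h_*B=0$ and that $-B$ is $h$-nef. Then $B\geq 0$, and $\Supp B$ contains every fiber of $h$ that it meets.
\end{lemma}

\begin{thm}[\cite{Ando,Wi}; see \cite{AW}, Th.~4.1]\label{AW}
Let $\psi\colon U\to U'$ be a birational contraction of a smooth quasi-projective variety. Suppose that $-K_U$ is $\psi$-ample and that all fibers have dimension at most $1$. Then $U'$ is smooth, and $\psi$ is the blow-up of a smooth closed subset of pure codimension $2$.
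\end{thm}

\noindent{\bf Mori programs.}
Let $D$ be a prime divisor in a Fano manifold $X$. For small rational $\varepsilon>0$ the divisor $-K_X-\varepsilon D$ is ample, so there is a klt pair $(X,\Delta)$ with $K_X+\Delta\sim_{\Q}-\varepsilon D$. This class is not pseudo-effective, hence by \cite[Cor.~1.3.3]{BCHM} some $(K_X+\Delta)$-minimal model program ends with a Mori fiber space. We call it a \emph{Mori program for $-D$}. Explicitly, it is a sequence
$$X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_k$$
of normal, $\Q$-factorial projective varieties with the following properties, where $D_i\subset X_i$ is the transform of $D$.
\begin{enumerate}[$\bullet$]
\item For $0\leq i\leq k$ there is a contraction $\psi_i\colon X_i\to T_i$ of an extremal ray $Q_i$, with $\ker(\psi_i)_*=\R Q_i$ and $D_i\cdot Q_i>0$. It is birational for $i<k$, and of fiber type for $i=k$.
\item For $i<k$ there is a birational contraction $\psi_i^+\colon X_{i+1}\to T_i$. If $\psi_i$ is divisorial, then $\Exc(\psi_i)$ is a prime divisor, negative on $Q_i$, and $\psi_i^+$ is the identity. Otherwise $\psi_i$ and its flip $\psi_i^+$ are small, and $-D_{i+1}$ is $\psi_i^+$-ample.
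\end{enumerate}
In particular no birational step contracts $D_i$, and the maps $X_j\dashrightarrow X_i$ with $j>i$ contract no divisor.

\section{Disjoint $\pr^1$-bundles meeting a divisor}\label{bundles}
This section is devoted to the next statement. For programs with $K$-negative steps it is due to Casagrande \cite[Prop.~2.5 and Lemma~2.7]{Ca12}, building on \cite[Lemmas 3.8 and 3.9]{Ca09}. Once Lemma~\ref{degree} is established, we follow her argument.

\begin{proposition}\label{disjoint}
Let $D$ be a prime divisor in a Fano manifold $X$. Fix a Mori program for $-D$, and let $I$ be the set of indices $i<k$ such that $\psi_i$ is finite on $D_i$.
\begin{enumerate}[$(i)$]
\item $\# I\geq\codim\N(D,X)-1$.
\item For $i\in I$, the map $X_i\dashrightarrow X$ is an open immersion near $\Exc(\psi_i)$, and $\psi_i$ is the blow-up of a smooth subvariety of codimension $2$ contained in the smooth locus of $X_{i+1}$.
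\item The transforms in $X$ of the divisors $\Exc(\psi_i)$, $i\in I$, are pairwise disjoint.
\end{enumerate}
\end{proposition}
\noindent We refer to the divisors in $(iii)$ as the \emph{$\pr^1$-bundles of the program}. By $(ii)$, any such divisor $G$ is a smooth $\pr^1$-bundle, and its fiber $g$ satisfies
$$G\cdot g=K_X\cdot g=-1,\qquad D\cdot g>0.$$
Thus $G$ meets $D$ and is different from $D$.

The proof compares two bounds on the anticanonical degree of a curve. The upper bound is known, and comes from \cite[(2.3.2)]{Mori} and \cite[Lemma~1.1]{Ishii}; we include the argument.

\begin{lemma}\label{degree}
Let $X$ be a Fano manifold, $X'$ a normal, $\Q$-factorial projective variety, and $\theta\colon X'\dashrightarrow X$ a birational map which contracts no divisor. Then $\theta$ is an open immersion on its domain $U$. Moreover, for every curve $C\subset X'$ meeting $U$:
\begin{enumerate}[$(i)$]
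\item $-K_{X'}\cdot C\geq 1$, and equality forces $C\subset U$;
\item $-K_{X'}\cdot C\leq 1$ if $C$ is contracted by a birational contraction $\psi\colon X'\to T$ whose fibers have dimension at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The exceptional locus of a birational morphism to a smooth variety has pure codimension $1$. Hence $\theta_{|U}$ is an open immersion, and $U$ is smooth. Let $V$ be a resolution of the graph of $\theta$, with projections $p\colon V\to X$ and $q\colon V\to X'$, such that $q$ is an isomorphism over $U$.

$(i)$ Take $K_X=p_*K_V$ and $K_{X'}=q_*K_V$, and set
$$B:=p^*K_X-q^*K_{X'}.$$
Every $p$-exceptional divisor is $q$-exceptional, so $q_*B=0$. Since $-K_X$ is ample, $-B$ is $q$-nef. Thus Lemma~\ref{neg} applies, and $B\geq 0$. If $x\in X'\smallsetminus U$, then by Zariski's main theorem $q^{-1}(x)$ contains a curve not contracted by $p$. The divisor $B$ is negative on that curve, hence $q^{-1}(x)\subseteq\Supp B$.

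The transform $\widetilde{C}\subset V$ of $C$ is not contained in $\Supp B$, and $p$ is birational on it. Therefore
$$-K_{X'}\cdot C=-K_X\cdot p(\widetilde{C})+B\cdot\widetilde{C}\geq 1+B\cdot\widetilde{C}\geq 1.$$
If $C\not\subset U$, then $\widetilde{C}$ meets $\Supp B$, and the last inequality is strict.

$(ii)$ Set $\mathcal{F}:=q_*\omega_V$. By the Leray spectral sequence $R^1\psi_*\mathcal{F}$ embeds in $R^1(\psi\circ q)_*\omega_V$, which is zero by Grauert--Riemenschneider vanishing \cite[Cor.~2.68]{KM}. Let $\nu\colon C^{\nu}\to X'$ be the normalization of $C$, and consider the line bundle $\mathcal{M}:=\nu^*\mathcal{F}/\text{torsion}$. The cokernel of $\mathcal{F}\to\nu_*\mathcal{M}$ has finite support. Moreover $R^1\psi_*$ is right exact on coherent sheaves, since the fibers have dimension at most $1$. It follows that $H^1(C^{\nu},\mathcal{M})=0$, so $\deg\mathcal{M}\geq -1$ by Riemann--Roch.

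Choose $m>0$ such that $mK_{X'}$ is Cartier. The natural map $\mathcal{F}^{\otimes m}\to\ol_{X'}(mK_{X'})$ is an isomorphism on $U$, so it induces a non-zero map $\mathcal{M}^{\otimes m}\to\nu^*\ol_{X'}(mK_{X'})$. Hence $K_{X'}\cdot C\geq\deg\mathcal{M}\geq -1$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{disjoint}]
$(i)$ Set $S_i:=\psi_i(D_i)$, $c_i:=\codim\N(D_i,X_i)$, and $c_i':=\codim\N(S_i,T_i)$. Then $c_i'\geq c_i-1$, and $c_i'=c_i$ if $\psi_i$ contracts a curve of $D_i$. For $i<k$ we also have $c_{i+1}\geq c_i'$, because $\psi_i^+(D_{i+1})=S_i$. Finally $D_k$ meets every fiber of $\psi_k$, so $c_k'=0$. Adding up, $c_0\leq\# I+1$.

$(ii)$ Let $U_i\subseteq X_i$ be the domain of $X_i\dashrightarrow X$. We first check that
$$X_i\smallsetminus D_i\subseteq U_i\quad\text{for every }i.$$
For $i<k$, every non-trivial fiber of $\psi_i$ meets $D_i$, and every non-trivial fiber of $\psi_i^+$ lies in $D_{i+1}$. So $\psi_i$ is an isomorphism over $T_i\smallsetminus S_i$, and $(\psi_i^+)^{-1}(S_i)=D_{i+1}$. We get a morphism $X_{i+1}\smallsetminus D_{i+1}\to X_i\smallsetminus D_i$, and the inclusion follows by induction.

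Now let $i\in I$. The $\psi_i$-ample divisor $D_i$ meets each fiber of $\psi_i$ in a finite set. Hence the fibers have dimension at most $1$, and every contracted curve $C$ meets $U_i$. Lemma~\ref{degree} gives $-K_{X_i}\cdot C=1$ and $C\subset U_i$. Thus $\Exc(\psi_i)\subset U_i$, and Th.~\ref{AW} applies to the contraction $U_i\to\psi_i(U_i)$.

$(iii)$ Let $G$ and $G'$ correspond to indices $i<j$ in $I$. The map $X\dashrightarrow X_j$ contracts $G$, and is an open immersion on a neighborhood of $G'$. So $G$ does not meet this neighborhood.
\end{proof}

\section{Divisors contracted to a curve}\label{curve}
From now on $X$ is a Fano manifold of dimension $n\geq 4$, and $\ph$ is a birational elementary contraction of $X$ which maps a divisor $E$ onto a curve. Let $R$ be its extremal ray. Then $E=\Exc(\ph)$ is a prime divisor, $E\cdot R<0$, and the non-trivial fibers of $\ph$ have dimension $n-2$. Since $\ph_*$ maps $\N(E,X)$ onto a line, with kernel $\R R$, we have $\dim\N(E,X)=2$.

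We begin with the bound on $\rho_X$, whose proof also yields the variety $Y$.

\begin{proposition}\label{bound}
Suppose that $\rho_X\geq 5$. Then $\rho_X=5$, and $X$ is the blow-up of a projective manifold $Y$ with $\rho_Y=4$ along a smooth subvariety $W$ of codimension $2$, with exceptional divisor $E$. The fibers of $E\to W$ are not contracted by $\ph$.
\end{proposition}

We need two lemmas. The first is where the assumption $n\geq 4$ is essential.

\begin{lemma}\label{meet}
Let $G,G'\subset X$ be disjoint prime divisors. If $G'$ meets $E$, then $G\cdot R=0$.
\end{lemma}
\begin{proof}
The set $G'\cap E$ has dimension at least $n-2\geq 2$, and $\ph$ maps it into a curve. So it contains a curve with class in $R$, and this curve is disjoint from $G$.
\end{proof}

\begin{lemma}\label{vertical}
Suppose that $\rho_X\geq 5$. Then $X$ contains two disjoint smooth prime divisors $D$ and $D'$, which are $\pr^1$-bundles with fibers $f$ and $f'$, such that the following hold for $(D,f)$, and likewise for $(D',f')$:
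\begin{enumerate}[$(i)$]
\item $D\cdot f=K_X\cdot f=-1$, $\,E\cdot f>0$, and $D\cdot R=0$;
\item $D\cap E$ is a non-empty finite union of fibers of $\ph$;
\item every curve $C\subset D$ has class $\gamma+\mu[f]$ with $\gamma\in R$ and $\mu\geq 0$, and $\gamma\neq 0$ unless $C$ is a fiber of the $\pr^1$-bundle.
\end{enumerate}
In particular $\N(D,X)$ is the plane spanned by $R$ and $[f]$.
\end{lemma}
\begin{proof}
By Prop.~\ref{disjoint}, a Mori program for $-E$ has at least $\rho_X-3\geq 2$ $\pr^1$-bundles. Let $D$ and $D'$ be two of them. They are disjoint and both meet $E$, so Lemma~\ref{meet} gives $D\cdot R=D'\cdot R=0$, and we have $(i)$. It follows that $D$ contains every fiber of $\ph$ that it meets. Since $D\neq E$, this gives $(ii)$.

Let $\pi_D$ be the bundle projection of $D$, and $C\subset D$ a curve which is not a fiber. As $E\cdot f>0$, there is a curve $C'\subseteq D\cap E$ with $\pi_D(C')=\pi_D(C)$, and $[C']\in R$ by $(ii)$. The kernel of $(\pi_D)_*$ is spanned by the class of $f$, so $[C]=\lambda[C']+\mu[f]$ with $\lambda>0$ and $\mu\in\R$. Then $\ph_*[C]=\mu\,\ph_*[f]$. Since $\ph$ does not contract $f$, we get $\mu\geq 0$.
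\end{proof}

\begin{proof}[Proof of Prop.~\ref{bound}]
Take $D$ as in Lemma~\ref{vertical}, and run a Mori program for $-D$. Let $G_1,\dotsc,G_s$ be its $\pr^1$-bundles, in any order. By Prop.~\ref{disjoint} they are pairwise disjoint, each cuts a non-zero effective divisor on $D$, and
$$s\geq\rho_X-3\geq 2.$$
If $G_1\cap E=\emptyset$, then $G_1\cdot R=0$; otherwise $G_2\cdot R=0$ by Lemma~\ref{meet}. So we may assume that $G_1\cdot R=0$. We claim that
$$G_j=E\quad\text{for every }j\geq 2.$$

Indeed $G_1$ is not numerically trivial on $D$, so its kernel in the plane $\N(D,X)$ is exactly $\R R$. Every curve in $G_j\cap D$ is disjoint from $G_1$, and therefore has class in $R$. Thus $G_{j|D}$ is exceptional for the birational morphism from $D$ to the normalization of $\ph(D)$. If we had $G_j\cdot R\geq 0$, Lemma~\ref{neg} would give $-G_{j|D}\geq 0$, which is false. Hence $G_j\cdot R<0$, so $G_j$ contains all curves contracted by $\ph$, and $G_j=E$.

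The claim implies that $s=2$ and $\rho_X=5$. It also shows that $E=G_2$ is a smooth $\pr^1$-bundle whose fiber $g$ has $D\cdot g>0$, so that $[g]\notin R$.

\medskip

To find $Y$ we look at the first two steps of the same program, which are birational because $k\geq s=2$. By Lemma~\ref{vertical} we have $D\cdot C\leq 0$ for every curve $C\subset D$, so $\psi_0$ is finite on $D$. Thus $\psi_0\colon X\to X_1$ is a smooth blow-up with exceptional divisor $E$ or $G_1$. In the first case we take $Y:=X_1$.

In the second case $\psi_0^*D_1=D+aG_1$ for some $a$, and this divisor is zero on $R$. Suppose that $\psi_1$ contracts a curve of $D_1$. By Lemma~\ref{vertical}$(iii)$, $Q_1$ is then generated by a class $(\psi_0)_*(\gamma+\mu[f])$ with $\gamma\in R$ and $\mu\geq 0$. Here $\mu>0$ because $D_1\cdot Q_1>0$, so $(\psi_0)_*[f]\in Q_1$ by extremality. But the curves $\psi_0(f)$ cover $D_1$, which is not contracted by $\psi_1$, a contradiction.

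Therefore $\psi_1$ is finite on $D_1$, and its exceptional divisor is the transform of $E$. So $X\to X_2$ is the blow-up of a projective manifold along two disjoint smooth subvarieties of codimension $2$, the images of $G_1$ and of $E$. We take for $Y$ the blow-up of $X_2$ along the image of $G_1$.
\end{proof}

It remains to prove parts $(i)$ and $(iii)$ of Th.~\ref{main}. For $(i)$, the reduction to an \'etale cover of $W$ is taken from \cite[Lemma~4.9]{Ca09}; see also \cite[\S 2.2]{Ca26}.

\begin{proposition}\label{structure}
Suppose that $\rho_X=5$, and let $W$ be as in Prop.~\ref{bound}. Then $W$ is Fano and $E\cong W\times\pr^1$. Moreover there exist $Z$, $\ph_Z$, and $E_Z$ as in Th.~\ref{main}$(iii)$.
\end{proposition}
\begin{proof}
\emph{The product structure.} Let $\pi\colon E\to W$ be the $\pr^1$-bundle. Its fibers dominate the curve $\ph(E)$, so the Stein factorization of $\ph_{|E}$ gives a contraction $\beta\colon E\to\pr^1$, and $(\pi,\beta)\colon E\to W\times\pr^1$ is finite, say of degree $d$. A general fiber $F$ of $\beta$ is a Fano manifold, because $-K_F=-(K_X+E)_{|F}$ and $-(K_X+E)$ is $\ph$-ample.

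Write $E=\pr_W(\mathcal{V})$, with tautological class $\xi$, and $F\sim d\xi+\pi^*M$. Since $F^2=0$, we have $0=\pi_*(F^2)=d^2c_1(\mathcal{V})+2dM$, and hence
$$dK_{E/W}=-2d\xi+d\,\pi^*c_1(\mathcal{V})\equiv -2F.$$
The ramification divisor of $\pi_{|F}\colon F\to W$ has class $(K_{E/W}+F)_{|F}\equiv 0$, so it is zero. Thus $\pi_{|F}$ is \'etale of degree $d$, and $W$ is Fano. Kodaira vanishing gives $1=\chi(\ol_F)=d\,\chi(\ol_W)=d$, so $(\pi,\beta)$ is an isomorphism.

\medskip

\emph{The variety $Z$.} Take $D$ and $D'$ as in Lemma~\ref{vertical}, and set
$$H:=-K_X+D+D'.$$
This divisor is positive on every curve not contained in $D\cup D'$. It is also positive on $R$, and zero on $f$ and $f'$. By Lemma~\ref{vertical}$(iii)$, $H$ is nef, and the associated contraction $\tau\colon X\to Z$ contracts exactly the fibers of the two $\pr^1$-bundles. By Th.~\ref{AW}, $Z$ is smooth and $\tau$ is the blow-up of the disjoint subvarieties $\tau(D)$ and $\tau(D')$. Then $H=\tau^*(-K_Z)$, so $Z$ is Fano. Intersecting with $D$ and $D'$ shows that $[f]$, $[f']$, and $R$ are linearly independent; in particular $\rho_Z=3$. Set $E_Z:=\tau(E)$. Its proper transform is $E$, and it contains $\tau(D)$ and $\tau(D')$, because $E$ is positive on $f$ and $f'$.

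\medskip

\emph{The contraction $\ph_Z$.} Let $L$ be the pull-back under $\ph$ of an ample divisor, and set
$$L':=L+(L\cdot f)D+(L\cdot f')D'.$$
Then $L'$ is zero on $R$, $f$, and $f'$, hence on all curves in $D\cup D'$. On a curve $C\not\subset D\cup D'$ with $[C]\notin R$ we have $L'\cdot C\geq L\cdot C>0$. So $L'$ is nef and defines a birational contraction $\eta$ with $\dim\ker\eta_*=3$. Since $\eta$ contracts the fibers of $\tau$, it factors as $\ph_Z\circ\tau$, where $\ph_Z$ is a birational elementary contraction of $Z$.

Consider $D$, $D'$, and the non-trivial fibers of $\ph$ disjoint from $D\cup D'$. These sets are pairwise disjoint, and each is mapped to a point by $\eta$. By Lemma~\ref{vertical}$(ii)$, every curve contracted by $\eta$ lies in one of them. Hence they are the non-trivial fibers of $\eta$, and their images under $\tau$ are the non-trivial fibers of $\ph_Z$. These images have dimension $n-2$ and their union is $E_Z$. Therefore $\ph_Z$ maps $E_Z$ onto a curve, and the two centers $\tau(D)$ and $\tau(D')$ are fibers of $\ph_Z$.
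\end{proof}

\begin{example}
The bound is attained in every dimension by the toric varieties of \cite{Sato} and \cite[Ex.~4.10]{Ca09}, where the configuration of divisors used above is easy to see. There $Z=\pr_{\pr^{n-2}\times\pr^1}(\ol(0,1)\oplus\ol(a,0))$ with $1\leq a\leq n-2$, the divisor $E_Z$ is the section with normal bundle $\ol(-a,1)$, and $X$ is the blow-up of the intersections of $E_Z$ with two fibers of $Z\to\pr^1$. The two exceptional divisors play the role of $D$ and $D'$. The divisor $D$ is met by two disjoint $\pr^1$-bundles, namely $E$ and the transform of the corresponding fiber of $Z\to\pr^1$.
\end{example}

\end{document}
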